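\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The optimal constant in universal bandwidth selection\\ for kernel density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the data-driven choice of the bandwidth of a kernel density estimator on $\R^d$, with $\LL^1$ loss and no assumption on the density. Devroye and Lugosi showed in 1996 that one can come within a factor $3$ of the best bandwidth. This left open whether the factor $1$, which cross-validation achieves in $\LL^2$, is attainable. We prove that it is not, whatever the kernel. We then determine the best almost sure factor over all nonnegative kernels and all selection rules: it equals $(3+\sqrt5)/2\approx 2.618$. It is attained with the Laplace kernel, by a rule built on the comparison of doubly smoothed estimators of Goldenshluger and Lepski, in the form used by Doumic, Hoffmann, Reynaud-Bouret and Rivoirard. We also show that the factor $1$ is out of reach in $\LL^p$ for every finite $p\neq2$.
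\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
The accuracy of a kernel estimator depends above all on its bandwidth. Let $X_1,X_2,\ldots$ be independent with density $f$ on $\R^d$. Let $K$ be a kernel, that is, an integrable function with $\int K=1$, and put $K_h(x)=h^{-d}K(x/h)$. The estimator, its loss and its risk are
$$\hat f_{n,h}(x)=\frac1n\sum_{i=1}^nK_h(x-X_i),\qquad L_n(h)=\|\hat f_{n,h}-f\|_1,\qquad R_n(h)=\E[L_n(h)].$$
A \emph{selector} is a sequence of measurable functions $H_n=H_n(X_1,\ldots,X_n)>0$. We compare it with the best bandwidth through the ratios
\begin{equation}\label{ratios}
\rho_n=\frac{L_n(H_n)}{\inf_{h>0}L_n(h)},\qquad \bar\rho_n=\frac{\E[L_n(H_n)]}{\inf_{h>0}R_n(h)},
\end{equation}
with the convention $0/0=1$.

For the $\LL^2$ loss, Stone \cite{S} proved that cross-validation gives $\rho_n\to1$ almost surely, under mild conditions on $K$, whenever $f$ and its marginals are bounded. The $\LL^1$ loss is defined for all densities, is invariant under changes of scale, and controls the error on the probability of every event \cite{DG}. For this loss, asymptotic optimality is known under smoothness and tail conditions \cite{HW,D89}. Without such conditions, Devroye and Lugosi \cite{DL96,DL97} constructed, for large classes of kernels, selectors such that
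\begin{equation}\label{three}
\limsup_{n\to\infty}\bar\rho_n\le3\qquad\text{for every density }f.
\end{equation}
See \cite{D97,DL01} for accounts of this theory. It leaves the following problem: can $3$ be replaced by $1$, so that Stone's theorem has an $\LL^1$ analogue, and if not, what is the best constant? To our knowledge, neither a lower bound larger than $1$ nor an upper bound smaller than $3$ was available.

\subsection{The statistical approach}
We start from the method of Goldenshluger and Lepski \cite{GL} (GL for short), as implemented by Doumic, Hoffmann, Reynaud-Bouret and Rivoirard \cite{DHRR} to estimate a cell division rate. There, the bias at bandwidth $t$ is measured by a quantity of the form
\begin{equation}\label{GL}
\sup_s\big\{\|K_t\star\hat f_{n,s}-\hat f_{n,s}\|-\mathrm{pen}(s)\big\}_+ .
\end{equation}
The idea is to look at the bias through every other resolution $s$, and to subtract the noise present at that resolution. Since convolutions commute, Young's inequality bounds what remains by the true bias. This gives oracle inequalities up to a multiplicative constant. We make the idea sharp in three steps.
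\begin{enumerate}
\item For the Laplace kernel, the commutation argument loses no constant. It bounds the cost of choosing too small a bandwidth (Proposition \ref{under}).
\item The cost of choosing $t$ instead of a smaller bandwidth $s$ is at most the part of the error of $\hat f_{n,t}$ that is visible at a resolution comparable to $s$ (Proposition \ref{over}).
\item This visible part can be estimated with a bias that is an arbitrarily small fraction of the noise level (Proposition \ref{poisson}). The penalty in \eqref{GL} then has no effect on the constant.
\end{enumerate}
The two costs are not symmetric. Balancing them leads to the equation $\varphi=1+1/\varphi$, so we put
$$\varphi=\frac{1+\sqrt5}2,\qquad \varphi^2=1+\varphi=2+\frac1\varphi=\frac{3+\sqrt5}{2}.$$

\subsection{The optimal constant}
The upper bounds use the following kernel.

\begin{assumption}[Laplace kernel]\label{laplace}
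$K(x)=\int_0^\infty e^{-u}(4\pi u)^{-d/2}e^{-|x|^2/(4u)}du$. This is the probability density with Fourier transform $(1+|\xi|^2)^{-1}$. For $d=1$, it is $K(x)=\frac12e^{-|x|}$.
\end{assumption}

Let $\mathcal D$ be the set of all densities on $\R^d$, and $\mathcal D_0$ the set of those supported in $[0,1]^d$ and bounded by $2$. Both are complete for the $\LL^1$ distance. A subset is \emph{residual} if it contains a countable intersection of dense open sets. It is then dense, by Baire's theorem.

\begin{theorem}\label{main}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] For every nonnegative kernel and every selector, the densities $f$ such that
$$\PP_f\Big(\limsup_{n\to\infty}\rho_n\ge\varphi^2\Big)\ge\frac12$$
form a residual subset of $\mathcal D$.
\item[(ii)] Under Assumption \ref{laplace}, there is a selector such that, for every $f\in\mathcal D$,
$$\limsup_{n\to\infty}\rho_n\le\varphi^2\quad\text{almost surely},\qquad \limsup_{n\to\infty}\bar\rho_n\le\varphi^2.$$
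\end{enumerate}
\end{theorem}

The next result shows that signed kernels and compact supports do not restore the factor $1$. For $1\le p<\infty$, let
$$c_p=\sup\frac{(\E|Y-\E Y|^p)^{1/p}}{(\E|Y|^p)^{1/p}},$$
where $Y$ ranges over nonzero real random variables with a finite $p$-th moment. This constant was computed by Franchetti \cite{F}. Clearly $c_1=2$ and $c_2=1$. Moreover $c_p>1$ for $p\ne2$, since the mean of an asymmetric two-valued variable is then not its best constant approximation in $\LL^p$.

\begin{theorem}\label{Lp}
Let $1\le p<\infty$ and let $K\in\LL^1\cap\LL^p$ be any kernel. Define $\rho_n$ and $\bar\rho_n$ with the loss $\|\hat f_{n,h}-f\|_p$. For every selector, the densities such that
$$\limsup_{n\to\infty}\bar\rho_n\ge c_p\qquad\text{and}\qquad\PP_f\Big(\limsup_{n\to\infty}\rho_n\ge c_p\Big)\ge\frac12$$
form a residual subset of $\mathcal D_0$. In particular, no kernel allows a constant smaller than $2$ in \eqref{three}.
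\end{theorem}

\subsection{Remarks and comparison to other works}
1) For Stone's almost sure criterion, Theorem \ref{main} gives the exact best constant over nonnegative kernels. For the criterion in expectation \eqref{three}, our results replace the range $[1,3]$ by $[2,\varphi^2]$, but they do not identify the exact value. Nor do we determine the best constant for other individual kernels, such as the Gaussian one.

\smallskip
2) The factor $3$ comes from the minimum distance method of Yatracos \cite{Y}, which applies to any list of candidate densities. For arbitrary lists it is optimal, while the factor $2$ is possible if the output may leave the list: see Mahalanabis and \v Stefankovi\v c \cite{MS} and Bousquet, Kane and Moran \cite{BKM}. These results do not decide the bandwidth problem. Here the candidates are built from the sample, they are smoothings of one another, and $f$ stays fixed as $n$ grows. Theorem \ref{main} shows that the answer is indeed different.

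\smallskip
3) Several tools are borrowed. Sample splitting and the statistic \eqref{yatracos} come from \cite{Y,DL97}. Hiding a random perturbation at a scale that the sample cannot resolve is a classical device, used for instance in \cite{BKM}. That an $\LL^1$ norm can be estimated with an error smaller than the noise level was found by Lepski, Nemirovski and Spokoiny \cite{LNS}. Proposition \ref{poisson} is a qualitative relative of the results of Jiao, Han and Weissman \cite{JHW} for discrete distributions. Lemmas \ref{noise} and \ref{size} are variants of standard facts from \cite{DG,DL01}.

\medskip
Section \ref{construction} defines the selector and states a nonasymptotic oracle inequality. Section \ref{illustration} describes the least favourable densities. All proofs are in Section \ref{proofs}.

\section{Construction and properties of the selector}\label{construction}
Assumption \ref{laplace} is in force in this section. Fix $\eps\in(0,1/10]$. If $n<1/\eps$ we select the bandwidth $1$. Otherwise we put $m=\lceil\eps n\rceil$ and $N=n-m$. The first $N$ observations give preliminary estimators $\hat f_h:=\hat f_{N,h}$, and the last $m$ are used to assess them. The final estimator uses all $n$ observations.

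\subsection{The cost of undersmoothing}
For $0<s\le t$, consider the probability measure
$$\Lambda_{s,t}(dx)=\frac{s^2}{t^2}\,\delta_0(dx)+\Big(1-\frac{s^2}{t^2}\Big)K_t(x)dx.$$
Its Fourier transform is $(1+s^2|\xi|^2)/(1+t^2|\xi|^2)$. Hence
\begin{equation}\label{resolvent}
K_t=\Lambda_{s,t}\star K_s,\qquad\text{and so}\qquad \hat f_s-\hat f_t=\Big(1-\frac{s^2}{t^2}\Big)\big(\hat f_s-K_t\star\hat f_s\big).
\end{equation}
Thus the difference of two kernel estimators is a multiple of the GL difference in \eqref{GL}.

\begin{prop}\label{under}
For every sample and all $0<u\le s\le t$, we have $\|\hat f_s-\hat f_t\|_1\le\|\hat f_u-\hat f_t\|_1$.
\end{prop}

\subsection{The cost of oversmoothing}
Let $\mathcal P_\delta$ be the partition of $\R^d$ into the cubes $\delta(j+[0,1)^d)$, $j\in\mathbb Z^d$. For a cube $Q$, write $p_Q=\int_Qf$ and $q_Q(t)=\int_Q\hat f_t$. Given an integer $k\ge1$ and $\alpha>0$, define
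$$T(s,t)=\sum_{Q\in\mathcal P_{s/k}}\Big(p_Q-q_Q(t)-\frac\alpha N\Big)_+ .$$
This quantity ignores the behaviour of $f$ inside the cubes, and it ignores the cubes that are too light to be observed. Since $f$ and $\hat f_t$ are densities,
\begin{equation}\label{visible}
2T(s,t)\le2\int(f-\hat f_t)_+=L_N(t).
\end{equation}

\begin{prop}\label{over}
There are $k\ge1$ and $\alpha\in(0,1]$, depending only on $\eps$ and $d$, such that for every $f\in\mathcal D$, every $N\ge1$ and all $0<s\le t$,
$$(1-\eps)R_N(t)\le(1+\eps)R_N(s)+2\E[T(s,t)]+\eps N^{-1/2}.$$
\end{prop}
We keep these values of $k$ and $\alpha$ from now on.

\subsection{Estimation of $T(s,t)$}
Let $\Pi_\lambda$ be a Poisson variable with mean $\lambda$, and put $\vartheta(\lambda)=\min(\lambda,\sqrt\lambda)$.

\begin{prop}\label{poisson}
Let $c_0>0$ and $\eta\in(0,1)$. There are $\ell<\infty$ and $\ell$-Lipschitz functions $\Gamma_c:\{0,1,\ldots\}\to\R$, depending measurably on $c\ge c_0$, such that $\Gamma_c(0)=0$ and
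$$\big|\E[\Gamma_c(\Pi_\lambda)]-(\lambda-c)_+\big|\le\eta\,\vartheta(\lambda)\qquad\text{for all }\lambda\ge0,\ c\ge c_0.$$
\end{prop}

We take $c_0=\alpha\eps$ and $\eta=\eps^{3/2}/(6C_0k^d)$, where $C_0\ge1$ is the constant of Lemma \ref{noise} below. Let $M_Q$ be the number of the last $m$ observations that fall in $Q$. Put $c_Q(t)=m(q_Q(t)+\alpha/N)$, which is at least $c_0$, and
$$\hat T(s,t)=\frac1m\sum_{Q\in\mathcal P_{s/k}}\Gamma_{c_Q(t)}(M_Q),\qquad \mathrm{pen}(s)=\frac{2\eta}m\sum_{Q\in\mathcal P_{s/k}}\sqrt{M_Q}.$$
Each sum has at most $m$ nonzero terms.

\subsection{The selection rule and its oracle inequality}
Let $\HH=\{jn^{-3}:\ j=n,\ldots,n^3\}$. Let $P_m$ be the empirical measure of the last $m$ observations, and $\mathcal E$ the family of the sets $\{\hat f_u>\hat f_t\}$, $u,t\in\HH$. For $t\in\HH$, put
\begin{equation}\label{yatracos}
Y(t)=2\max_{E\in\mathcal E}\Big|\int_E\hat f_t-P_m(E)\Big|.
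\end{equation}
Our version of \eqref{GL} is
$$A(t)=\max\Big(Y(t),\ 2\max_{s\in\HH,\,s\le t}\big\{\hat T(s,t)-\mathrm{pen}(s)\big\}\Big),$$
and we select
\begin{equation}\label{rule}
\hat h=\max\Big\{t\in\HH:\ A(t)\le\varphi\min_{u\in\HH}A(u)\Big\}.
\end{equation}

\begin{theorem}\label{oracle}
Under Assumption \ref{laplace}, there is a constant $C_\eps$, depending only on $\eps$ and $d$, such that for every $f\in\mathcal D$ and every $n\ge2$, with probability at least $1-n^{-2}$,
$$L_n(\hat h)\le(\varphi^2+25\eps)\inf_{n^{-2}\le h\le1}L_n(h)+C_\eps\sqrt{\frac{\log n}n}.$$
\end{theorem}

1) The rule does not minimise $A$. It oversmooths on purpose, until $A$ has grown by the factor $\varphi$, because Proposition \ref{over} makes oversmoothing the cheaper mistake.

\smallskip
2) The selector of Theorem \ref{main} is obtained by letting $\eps$ tend slowly to $0$. We have not tried to control $C_\eps$, and we make no claim about the behaviour of the rule at moderate sample sizes.

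\section{An illustration}\label{illustration}
We describe informally the example behind Theorem \ref{main}(i), which is treated rigorously in Section \ref{lower}. Start from any density. Move a small mass $\gamma$ onto a comb of thin teeth, and a small mass $\beta$ onto a wide and very low plateau. The comb calls for a small bandwidth, and the plateau for a large one.

Now alter this density in two ways, at a scale that the sample cannot detect. In case $a$, the plateau is broken into dust that no bandwidth recovers, so that oversmoothing brings no gain. In case $b$, the comb and the deficit around it are broken into dust, so that resolving the comb doubles its contribution to the loss. There is a threshold $h_*$ for which the losses, in units of $2\beta$ and with $r=\gamma/\beta$, are approximately as follows.
\begin{center}
\begin{tabular}{cccc}
case & best loss & wrong choice & loss of a wrong choice\\
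\hline
$a$ & $1$ & $h\ge h_*$ & at least $1+r$\\
$b$ & $r$ & $h\le h_*$ & at least $1+2r$
\end{tabular}
\end{center}
Every bandwidth is wrong in one of the two cases. The smaller of the ratios $1+r$ and $2+1/r$ is largest at $r=\varphi$, where it equals $\varphi^2$.

\section{Proofs}\label{proofs}
We first prove the propositions of Section \ref{construction}, then the upper bounds, then the lower bounds. Three technical lemmas are postponed to Section \ref{technical}. We write
$$W_N(\delta)=\sum_{Q\in\mathcal P_\delta}\min\Big(p_Q,\sqrt{p_Q/N}\Big)=\frac1N\sum_{Q\in\mathcal P_\delta}\vartheta(Np_Q).$$
Each cube of $\mathcal P_s$ contains $k^d$ cubes of $\mathcal P_{s/k}$. Hence, under Assumption \ref{laplace}, Lemma \ref{noise} gives
\begin{equation}\label{Wbound}
W_N(s/k)\le k^dW_N(s)\le C_0k^d\big(R_N(s)+N^{-1/2}\big).
\end{equation}
If $M$ is binomial or Poisson with mean $\lambda$, then
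\begin{equation}\label{sqrt}
\vartheta(\lambda)/\sqrt2\le\E\sqrt M\le\vartheta(\lambda).
\end{equation}
The upper bound follows from $\sqrt M\le M$ and Jensen's inequality. The lower bound follows from H\"older's inequality $\lambda^3\le(\E\sqrt M)^2\,\E[M^2]$ and $\E[M^2]\le\lambda+\lambda^2$.

We also use McDiarmid's inequality \cite{M}: if a function $Z$ of $n$ independent variables changes by at most $b$ when one variable is changed, then $\PP(|Z-\E Z|>x)\le2\exp(-2x^2/(nb^2))$.

\subsection{Proofs of the propositions of Section \ref{construction}}
\subsubsection*{Proof of Proposition \ref{under}}
Since $\hat f_s=\Lambda_{u,s}\star\hat f_u$ and convolutions commute,
$$\hat f_s-K_t\star\hat f_s=\Lambda_{u,s}\star(\hat f_u-K_t\star\hat f_u).$$
Convolution with a probability measure does not increase the $\LL^1$ norm. We conclude by \eqref{resolvent}, since $1-s^2/t^2\le1-u^2/t^2$. \qed

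\subsubsection*{Proof of Proposition \ref{over}}
\emph{Step 1: replacing the observations one at a time.} Let $Z_1,\ldots,Z_N$ be independent with law $\Lambda_{s,t}$, and independent of the sample. Put $X_i'=X_i+Z_i$, which has density $\Lambda_{s,t}\star f$. By \eqref{resolvent}, $\hat f_t$ is the conditional expectation of $N^{-1}\sum_iK_s(\cdot-X_i')$ given the sample. Jensen's inequality gives
$$R_N(t)\le2\,\E\int\Big(f-\frac1N\sum_iK_s(\cdot-X_i')\Big)_+ .$$
With $X_i$ in place of $X_i'$, the right-hand side equals $R_N(s)$. To pass from one expression to the other, put
$$g_i=f-\frac1N\sum_{j<i}K_s(\cdot-X_j')-\frac1N\sum_{j>i}K_s(\cdot-X_j),$$
$$G_i(y)=\E\int\min\big(N(g_i(x))_+,K_s(x-y)\big)dx.$$
The function $g_i$ is independent of $(X_i,X_i')$, and $(a-b)_+=a_+-\min(a_+,b)$ for $b\ge0$. Therefore
$$\E\int\Big(g_i-\frac{K_s(\cdot-X_i')}N\Big)_+-\E\int\Big(g_i-\frac{K_s(\cdot-X_i)}N\Big)_+=\frac1N\int G_i\,(f-\Lambda_{s,t}\star f).$$
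The left-hand sides telescope, and $f-\Lambda_{s,t}\star f=(1-s^2/t^2)(f-K_t\star f)$. With $G=(1-s^2/t^2)N^{-1}\sum_iG_i$, we obtain
\begin{equation}\label{lindeberg}
R_N(t)-R_N(s)\le2\int G\,(f-K_t\star f).
\end{equation}
The formula in Assumption \ref{laplace} shows that $\|\nabla K\|_1<\infty$. From the definition of $G_i$ and $(g_i)_+\le f$, we get $0\le G\le1$ and, for every $D>0$,
\begin{equation}\label{Gprop}
|G(y)-G(y')|\le\|\nabla K\|_1\frac{|y-y'|}s,\qquad G(y)\le\tau(D)+\min\Big(1,N\int_{|x-y|\le Ds}f(x)dx\Big),
\end{equation}
where $\tau(D)=\int_{|x|>D}K$.

\smallskip
\emph{Step 2: discretisation.} For $Q\in\mathcal P_{s/k}$, let $G_Q=\inf_QG$. By \eqref{Gprop} and $\|f-K_t\star f\|_1\le R_N(t)$,
$$\int G\,(f-K_t\star f)\le\frac{\sqrt d\,\|\nabla K\|_1}kR_N(t)+\E\sum_QG_Q\,\big(p_Q-q_Q(t)\big).$$
For $p,q,a\ge0$ we have $p-q\le(p-q-a)_++\min(p,a)$. So the last term is at most
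$$\E[T(s,t)]+\sum_QG_Q\min(p_Q,\alpha/N).$$
Write $Q'\sim Q$ if the two cubes are at distance at most $Ds$. This relation is symmetric, and the number $\nu$ of cubes related to a given one depends only on $D$, $k$ and $d$. By \eqref{Gprop}, $G_Q\le\tau(D)+\sum_{Q'\sim Q}\min(1,Np_{Q'})$. For $\alpha\le1$, it follows that
$$\sum_QG_Q\min(p_Q,\alpha/N)\le(\tau(D)+\alpha\nu)\sum_Q\min(p_Q,1/N)\le(\tau(D)+\alpha\nu)\,W_N(s/k).$$
Choose $k$ such that $2\sqrt d\,\|\nabla K\|_1/k\le\eps$. Then choose $D$, and finally $\alpha$, such that $2C_0k^d(\tau(D)+\alpha\nu)\le\eps$. The result follows from \eqref{lindeberg} and \eqref{Wbound}. \qed

\subsubsection*{Proof of Proposition \ref{poisson}}
Below, $\mathcal C_0$ denotes the continuous functions vanishing at infinity, with the supremum norm.

\smallskip
\emph{Large values of $c$.} Let $Z$ be standard Gaussian. The functions $y\mapsto\E[\omega(y+Z)]$, with $\omega$ smooth and compactly supported, are dense in $\mathcal C_0(\R)$. Indeed, a finite signed measure that annihilates them has zero convolution with the Gaussian density, hence zero Fourier transform. The function $y\mapsto\E[(y+Z)_+]-y_+$ belongs to $\mathcal C_0(\R)$. We can therefore choose $\omega$, supported in some $[-D_0,D_0]$, such that $\Phi(y)=y_+-\omega(y)$ satisfies
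$$\sup_y|\E[\Phi(y+Z)]-y_+|\le\eta/4.$$
Let $\ell_0$ be the Lipschitz constant of $\Phi$. For $c>\max(1,D_0^2)$, put $\Gamma_c(x)=\sqrt c\,\Phi((x-c)/\sqrt c)$. This function is $\ell_0$-Lipschitz and vanishes at $0$. With $y=(\lambda-c)/\sqrt c$ and $V=(\Pi_\lambda-\lambda)/\sqrt c$, the error to be bounded is
$$e=\sqrt c\,\big|\E[\Phi(y+V)]-y_+\big|.$$

If $|y|\ge2D_0$, then $\Phi(y)=y_+$ and $\Phi$ is affine within distance $|y|/2$ of $y$. Hence $|\Phi(y+V)-\Phi(y)-\Phi'(y)V|\le4\ell_0V^2/|y|$. We have $\E V=0$, $\E[V^2]=\lambda/c$, and
$$\lambda=\vartheta(\lambda)\max(1,\sqrt\lambda)\le\vartheta(\lambda)\sqrt{c(1+|y|)}.$$
Thus $e\le4\ell_0\vartheta(\lambda)\sqrt{1+|y|}/|y|$. This is at most $\eta\vartheta(\lambda)$ when $|y|\ge D_1$, for some $D_1\ge2D_0$ independent of $c$.

As $c\to\infty$, the law of $V$ tends to that of $Z$ in the $1$-Wasserstein distance, uniformly over $|y|\le D_1$. This follows from the central limit theorem and the bound on $\E[V^2]$. So there is $c_1>\max(c_0,1,D_0^2)$ such that, for $c\ge c_1$ and $|y|\le D_1$, we have $\lambda\ge c/4\ge1$ and $e\le\eta\sqrt c/2\le\eta\vartheta(\lambda)$.

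\smallskip
\emph{Values $c\in[c_0,c_1)$.} The functions $\sqrt{1+\lambda}\,e^{-\lambda}P(\lambda)$, with $P$ a polynomial, are dense in $\mathcal C_0([0,\infty))$. Indeed, suppose a finite signed measure $\mu$ annihilates them. The Laplace transform of $\sqrt{1+\lambda}\,\mu(d\lambda)$ is analytic on $(0,\infty)$ and vanishes to infinite order at $1$, so $\mu=0$.

The map $c\mapsto\sqrt{1+\lambda}\min(1,c/\lambda)$ is continuous from $[c_0,c_1]$ to $\mathcal C_0([0,\infty))$. Hence there are polynomials $P_c$, depending on $c$ only through a finite partition of $[c_0,c_1]$ into intervals, such that
$$|\lambda e^{-\lambda}P_c(\lambda)-\min(\lambda,c)|\le\frac{\eta\lambda}{\sqrt{1+\lambda}}\le\eta\,\vartheta(\lambda).$$
Write $\lambda e^{-\lambda}P_c(\lambda)=\E[\omega_c(\Pi_\lambda)]$, where $\omega_c$ has finite support and $\omega_c(0)=0$. The functions $\Gamma_c(x)=x-\omega_c(x)$ satisfy the required bound. There are finitely many of them, so they share a Lipschitz constant. \qed

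\subsection{Proofs of Theorem \ref{oracle} and Theorem \ref{main}(ii)}
\subsubsection*{Proof of Theorem \ref{oracle}}
Since $L_n\le2$, we may assume $n\ge1/\eps$, so that $\eps n\le m\le2\eps n$. The letter $z$ stands for $C\sqrt{\log n/n}$, where $C$ depends only on $\eps$ and $d$ and may change from line to line.

\smallskip
\emph{Step 1: the penalised statistic.} Fix $s\le t$ in $\HH$ and condition on the first $N$ observations. Put $\hat S=\hat T(s,t)-\mathrm{pen}(s)$. Suppose first that the second sample has a Poisson size with mean $m$. Then $M_Q$ is Poisson with mean $mp_Q$. By Proposition \ref{poisson} and \eqref{sqrt}, the mean of $\hat S$ lies between $T(s,t)-3\eta W_m(s/k)$ and $T(s,t)$. Since $N/m\le1/\eps$, \eqref{Wbound} and the choice of $\eta$ give
$$6\eta W_m(s/k)\le6\eta\eps^{-1/2}W_N(s/k)\le\eps\big(R_N(s)+N^{-1/2}\big).$$
Adding or removing one point of the second sample changes $\hat S$ by at most $(\ell+2)/m$. Returning to the fixed size $m$ therefore changes its mean by at most $(\ell+2)\E|\Pi_m-m|/m\le(\ell+2)/\sqrt m$.

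\smallskip
\emph{Step 2: concentration.} Apply McDiarmid's inequality to $L_n(t)$, $L_N(t)$ and $T(s,t)$, and, conditionally on the first $N$ observations, to $\hat S$ and to $P_m(E)$ for $E\in\mathcal E$. There are at most $5n^6$ such variables. So with probability at least $1-n^{-2}$, each of them is within $z$ of its (conditional) mean. We work on this event. For all $s\le t$ in $\HH$,
\begin{gather}
|L_n(t)-R_n(t)|\le z,\qquad|L_N(t)-R_N(t)|\le z,\label{conc}\\
2\E[T(s,t)]-\eps R_N(s)-z\le2\{\hat T(s,t)-\mathrm{pen}(s)\}\le2T(s,t)+z.\nonumber
\end{gather}
Moreover $Y(t)\le L_N(t)+z$. Using \eqref{visible} and Proposition \ref{over}, we deduce
\begin{gather}
A(t)\le R_N(t)+z,\label{Alow}\\
(1-\eps)R_N(t)\le(1+2\eps)R_N(s)+A(t)+z.\label{Aover}
\end{gather}
Finally, for $u,t\in\HH$ and $E=\{\hat f_u>\hat f_t\}$,
\begin{equation}\label{scheffe}
\|\hat f_u-\hat f_t\|_1=2\int_E(\hat f_u-\hat f_t)\le Y(u)+Y(t)\le A(u)+A(t).
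\end{equation}

\smallskip
\emph{Step 3: the two cases.} Let $u$ minimise $A$ over $\HH$. Since $A\ge0$, we have $u\le\hat h$. Let $h\in\HH$.

If $h\le\hat h$, we use $A(\hat h)\le\varphi A(u)\le\varphi A(h)$. Together with \eqref{Aover} and \eqref{Alow}, this gives
\begin{equation}\label{both}
(1-\eps)R_N(\hat h)\le(1+\varphi+2\eps)R_N(h)+z.
\end{equation}

If $h>\hat h$, then $A(u)\le A(h)/\varphi$ by \eqref{rule}. Proposition \ref{under}, applied to $u\le\hat h\le h$, and \eqref{scheffe} give
$$L_N(\hat h)-L_N(h)\le\|\hat f_{\hat h}-\hat f_h\|_1\le\|\hat f_u-\hat f_h\|_1\le\Big(\frac1\varphi+1\Big)A(h)=\varphi A(h).$$
By \eqref{conc} and \eqref{Alow}, inequality \eqref{both} holds again.

By Lemma \ref{size} and \eqref{conc}, it follows that for every $h\in\HH$,
$$L_n(\hat h)\le\frac{\varphi^2+2\eps}{1-\eps}\cdot\frac{1+2\eps}{1-2\eps}\,L_n(h)+z\le(\varphi^2+25\eps)L_n(h)+z.$$
By \eqref{resolvent}, $\|K_s-K_t\|_1\le2(1-s^2/t^2)\le4/n$ whenever $s\le t\le(1+1/n)s$. So this bound, and also the first part of \eqref{conc}, extend to all bandwidths in $[n^{-2},1]$. \qed

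\subsubsection*{Proof of Theorem \ref{main}(ii)}
We may assume that $C_\eps$ also dominates the constant in the extended form of \eqref{conc}. Choose $\eps_n\to0$ so slowly that $C_{\eps_n}\le n^{1/20}$ for large $n$. Let $H_n$ be the bandwidth \eqref{rule} with $\eps=\eps_n$. The remainder terms are then $o(n^{-2/5})$. Fix $f$ and put $I_n=[n^{-2},1]$. Below, $c_f$ denotes positive constants depending on $f$.

\smallskip
\emph{Bandwidths outside $I_n$ do not matter.} Choose $D$ with $\tau(D)\le1/4$. For $h<n^{-2}$, the density $\hat f_{n,h}$ gives mass at least $3/4$ to a set of volume at most $n(2Dn^{-2})^d$. This volume tends to $0$, so $L_n(h)\ge1$ for all such $h$ when $n$ is large.

Let $\phi$ and $\phi_n$ be the true and empirical characteristic functions, and fix $\xi\ne0$ with $\phi(\xi)\neq0$. For $h>1$,
$$L_n(h)\ge|\phi(\xi)|-\frac{|\phi_n(\xi)|}{1+|\xi|^2},$$
and the right-hand side has a positive limit, almost surely and in mean.

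On the other hand, for fixed $h$, the law of large numbers in $\LL^1$ gives $L_n(h)\to\|K_h\star f-f\|_1$ almost surely and in mean. This limit tends to $0$ with $h$. So, almost surely for large $n$, both infima in \eqref{ratios} may be restricted to $I_n$.

\smallskip
\emph{The best risk is at least of order $n^{-2/5}$.} Let $h_n=n^{-1/(4+d)}$, so that $h_n^2=(nh_n^d)^{-1/2}\ge n^{-2/5}$. For $h_n\le h\le1$,
$$R_n(h)\ge\|K_h\star f-f\|_1\ge|\phi(\xi)|\frac{h^2|\xi|^2}{1+h^2|\xi|^2}\ge c_fh_n^2.$$
For $h\le h_n$, choose $b$ with $\int\min(f,b)\ge1/2$, and put $p_Q'=\int_Q\min(f,b)\le bh^d$ for $Q\in\mathcal P_h$. Then
$$W_n(h)\ge\sum_Qp_Q'\min\big(1,(nbh^d)^{-1/2}\big)\ge c_fh_n^2,$$
and Lemma \ref{noise} gives $R_n(h)\ge c_fh_n^2-n^{-1/2}$.

Hence $\inf_{I_n}R_n\ge c_fn^{-2/5}$ for large $n$. By \eqref{conc} and the Borel--Cantelli lemma, the same holds almost surely for $\inf_{I_n}L_n$. Theorem \ref{oracle} and the Borel--Cantelli lemma now give the claim on $\rho_n$. The claim on $\bar\rho_n$ follows by taking expectations, since $L_n\le2$ on the exceptional event. \qed

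\subsection{Proofs of Theorem \ref{main}(i) and Theorem \ref{Lp}}\label{lower}
In this section $\hat f_h=\hat f_{n,h}$, and the selector is fixed. A \emph{step function} is a function with bounded support that is constant on the cubes of $\mathcal P_{2^{-j}}$ for some $j\ge0$.

\subsubsection*{Two reductions}
For $c>0$ and $\pi\in(0,1/2)$, consider the sets of densities
\begin{align*}
U_n&=\{f:\ \PP_f(L_n(H_n)>cL_n(h))>\pi\text{ for some }h>0\},\\
\bar U_n&=\{f:\ \E_f[L_n(H_n)]>c\,\E_f[L_n(h)]\text{ for some }h>0\}.
\end{align*}
They are open, in $\mathcal D$ for the $\LL^1$ loss and in $\mathcal D_0$ for the $\LL^p$ loss. Indeed, the law of the sample is continuous in $f$ in total variation, the loss is continuous in $f$ uniformly in the sample and the bandwidth, and $L_n(h)$ is bounded for fixed $h$.

Suppose that $\bigcup_{n\ge n_0}U_n$ is dense for every $n_0$, every $c<c_*$ and every $\pi<1/2$. Intersecting over $n_0$ and over rational $c$ and $\pi$ gives a residual set on which $\limsup_n\PP_f(\rho_n>c)\ge1/2$ for all $c<c_*$. By Fatou's lemma, $\PP_f(\limsup_n\rho_n\ge c_*)\ge1/2$ on this set. In the same way, density of the sets $\bigcup_{n\ge n_0}\bar U_n$ gives $\limsup_n\bar\rho_n\ge c_*$ on a residual set. \emph{So we only have to prove density.}

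We do so with hidden perturbations. Let $\xi_1,\ldots,\xi_J$ be real numbers with average $1$. Cut each cube of $\mathcal P_\zeta$ into $J$ congruent slabs. Let $\Xi_\zeta$ be the random function that takes the values $\xi_1,\ldots,\xi_J$ on these slabs, after a uniform cyclic shift drawn independently in each cube. Given step functions $g_1$ and $g_2$, put
\begin{equation}\label{hidden}
F_\zeta=g_1+g_2\,\Xi_\zeta,\qquad g=g_1+g_2,\qquad\cL(v)=\Big(\frac1J\sum_{j=1}^J\|v-g_1-\xi_jg_2\|_p^p\Big)^{1/p}.
\end{equation}
Lemma \ref{homog} states that, as $\zeta\to0$, the sample behaves as if it were drawn from $g$, while the loss becomes $\cL$.

\subsubsection*{Proof of Theorem \ref{main}(i)}
Fix $c<\varphi^2$, $\pi<1/2$ and a step density $f_0$. Such densities are dense in $\mathcal D$. Let $Z$ have density $K$. We choose the parameters in the order $J,\beta,h_b,w,h_a,n,\zeta$. The symbol $o_J$ denotes a quantity that tends to $0$ as $J\to\infty$, at a rate depending only on $K$ and $d$.

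\smallskip
\emph{Step 1: the two cases.} Let $J$ be a large power of $2$. Let $\beta>0$ and $\gamma=\varphi\beta$ satisfy $\beta+\gamma J\le1$. Let $w\le1$ be a power of $2$ such that $f_0$ is constant on the cubes of $\mathcal P_w$. Define
$$S=\{x:\ x_1\in w\mathbb Z+[0,w/J)\},\qquad\chi=J\,\mathbf 1_S,\qquad h_*=w/\sqrt J.$$
Let $\psi$ be the uniform density on a cube with integer vertices and side $\lceil(n\beta Jw^d)^{1/d}\rceil$, at distance more than $1$ from the support of $f_0$. Put
$$g_a=(1-\beta-\gamma)f_0+\gamma f_0\chi,\qquad g_b=(1-\beta)f_0+\beta\psi.$$
We use \eqref{hidden} with $p=1$ and $(\xi_j)=(J,0,\ldots,0)$, for the two decompositions
$$g=g_a+\beta\psi=g_b+\gamma f_0(\chi-1)$$
of the same density $g$. For small dyadic $\zeta$, all values of
$$F^a_\zeta=g_a+\beta\psi\,\Xi_\zeta\qquad\text{and}\qquad F^b_\zeta=g_b+\gamma f_0(\chi-1)\,\Xi_\zeta$$
are densities within distance $2\beta+2\gamma$ of $f_0$. By the triangle inequality, the corresponding losses satisfy
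\begin{equation}\label{Lab}
\begin{gathered}
(1-2/J)\|v-g_a\|_1+\beta\le\cL_a(v)\le\|v-g_a\|_1+\beta,\\
(1-2/J)\big(\|v-g_b\|_1+2\gamma\big)\le\cL_b(v)\le\|v-g_b\|_1+2\gamma.
\end{gathered}
\end{equation}

From now on the sample is drawn from $g$. Let $n_1$ be the number of points in the support of $\psi$, so that $n_1/n\to\beta$ in probability. Write $\hat f_h=\hat f_h^0+\hat f_h^1$, where $\hat f_h^1$ is the contribution of these $n_1$ points. For fixed $h$, the law of large numbers in $\LL^1$ gives $\E\|\hat f^0_h-K_h\star g_a\|_1\to0$.

We need two facts about a periodic set $E=\{x:\ x_1\in w\mathbb Z+I\}$, where $I$ is an interval of length $\sigma w\le w$. First, $f_0$ and $\psi$ give mass $\sigma$ to every translate of $E$. Hence $K_h\star f_0$ and $K_h\star\psi$ give mass $\sigma$ to $E$. Second, $\int_E\hat f_h$ is an average of empirical measures of translates of $E$. The Glivenko--Cantelli theorem, applied to the first coordinates modulo $w$, whose law does not depend on $n$, therefore gives
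\begin{equation}\label{GC}
\sup_{h>0}\Big|\int_E(\hat f_h-K_h\star g)\Big|\to0,\qquad\sup_{h>0}\Big|\int_E(\hat f^0_h-K_h\star g_a)\Big|\to0
\end{equation}
in probability.

\smallskip
\emph{Step 2: a good bandwidth in each case.} Choose $h_b$ with $\|K_{h_b}\star f_0-f_0\|_1\le\beta/J$. The function $f_0(\chi-1)$ has norm at most $2$ and zero integral on each cube of $\mathcal P_w$. By continuity of translations in $\LL^1$, $\|K_{h_b}\star(f_0(\chi-1))\|_1\to0$ as $w\to0$.

Let $\tilde K$ be bounded and compactly supported. The analogue of $\hat f^1_{h_b}$ built with $\tilde K$ is supported in a deterministic set of volume $(1+o(1))n\beta Jw^d$, and its integrated variance is at most $\beta\|\tilde K_{h_b}\|_2^2/n$. Also $\|K_{h_b}\star\psi-\psi\|_1\to0$ as $n\to\infty$. By the Cauchy--Schwarz inequality,
$$\limsup_n\E\|\hat f^1_{h_b}-\beta\psi\|_1\le2\beta\|K-\tilde K\|_1+\beta(Jw^d)^{1/2}\|\tilde K_{h_b}\|_2.$$
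Choosing $\tilde K$ close to $K$ and then $w$ small, we get $\limsup_n\E\|\hat f_{h_b}-g_b\|_1\le2\beta/J$.

Next choose $h_a$ with $\|K_{h_a}\star g_a-g_a\|_1\le\beta/J$. Then $\|\hat f_{h_a}-g_a\|_1\le\beta+\beta/J+o_\PP(1)$. By \eqref{Lab} and Markov's inequality, for large $n$ and with probability at least $1-o_J$,
\begin{equation}\label{good}
\cL_a(\hat f_{h_a})\le2\beta(1+o_J),\qquad\cL_b(\hat f_{h_b})\le2\gamma(1+o_J).
\end{equation}

\smallskip
\emph{Step 3: large bandwidths are wrong in case $a$.} Let $h\ge h_*$. Since $f_0\chi$ is a density carried by $S$,
$$\int_SK_h\star(f_0\chi)\le\PP\big(\mathrm{dist}(hZ_1,w\mathbb Z)\le w/J\big).$$
The set of values of $Z_1$ in this event meets each unit interval in measure at most $(h/w+3)\,2w/(hJ)\le8/\sqrt J$. As $Z_1$ has a density, the probability is $o_J$, uniformly in $h\ge h_*$. Hence
$$\int_S(g_a-K_h\star g)\ge\gamma(1-o_J)-\beta/J.$$
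Since $g_a$ has mass $1-\beta$, we have $\|\hat f_h-g_a\|_1=\beta+2\int(g_a-\hat f_h)_+$. By \eqref{GC} and \eqref{Lab}, with probability tending to $1$,
\begin{equation}\label{bada}
\inf_{h\ge h_*}\cL_a(\hat f_h)\ge2(\beta+\gamma)(1-o_J).
\end{equation}

\smallskip
\emph{Step 4: small bandwidths are wrong in case $b$.} Let $h\le h_*$. Put $S'=\{x:\ \mathrm{dist}(x_1,w\mathbb Z)\le2wJ^{-1/4}\}$, a periodic set with $\sigma=4J^{-1/4}$. Then
$$\int_{S'}K_h\star g_a\ge(1-\beta-\gamma)\sigma+\gamma\,\PP(|Z|\le J^{1/4}),\qquad\int_{S'}g_b=\sigma.$$
Let $B$ be the union of the balls of radius $w$ centred at the $n_1$ points. It does not meet the support of $f_0$, and $\beta\psi\le(nJw^d)^{-1}$. So
$$\int_B\hat f^1_h\ge\frac{n_1}n\,\PP(|Z|\le J^{1/2}),\qquad\int_Bg_b\le\frac{n_1}n\,\frac{2^d}J.$$
Both $\hat f_h$ and $g_b$ are densities, and $\hat f_h^0,\hat f_h^1\ge0$. Therefore
$$\tfrac12\|\hat f_h-g_b\|_1\ge\int_{S'\cup B}(\hat f_h-g_b)\ge\int_{S'}\hat f_h^0+\int_B\hat f_h^1-\int_{S'}g_b-\int_Bg_b.$$
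By \eqref{GC}, this is at least $(\beta+\gamma)(1-o_J)-o_\PP(1)$, uniformly in $h\le h_*$. By \eqref{Lab}, with probability tending to $1$,
\begin{equation}\label{badb}
\inf_{h\le h_*}\cL_b(\hat f_h)\ge2(\beta+2\gamma)(1-o_J).
\end{equation}

\smallskip
\emph{Step 5: conclusion.} We have $(\beta+\gamma)/\beta=(\beta+2\gamma)/\gamma=\varphi^2$. One of the events $\{H_n\ge h_*\}$ and $\{H_n\le h_*\}$ has probability at least $1/2$ under $g$. Take $J$ large, depending only on $c$, $\pi$, $K$ and $d$. By \eqref{good}--\eqref{badb}, for every large $n$ there is $i\in\{a,b\}$ such that
$$\PP_g\big(\cL_i(\hat f_{H_n})>c\,\cL_i(\hat f_{h_i})\big)>\pi.$$
By Lemma \ref{homog}, some value of $F^i_\zeta$ belongs to $U_n$. It is within distance $2\varphi^2\beta$ of $f_0$, and $\beta$ is arbitrarily small. This proves density. \qed

\subsubsection*{Proof of Theorem \ref{Lp}}
Fix $0<c<c_p$ and $\pi<1/2$. Write $|\xi|_p=(J^{-1}\sum_j|\xi_j|^p)^{1/p}$. By approximation and scaling, there are $J$ and $\xi_1,\ldots,\xi_J$ with average $1$ such that $|\xi-1|_p>c|\xi|_p$.

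Let $f_0$ be a step density on $[0,1]^d$ with values in $(0,2)$ there. Such densities are dense in $\mathcal D_0$. For dyadic $w\le1$, let $\chi$ vanish outside $[0,1]^d$ and equal $+1$ and $-1$ on the two halves of each cube of $\mathcal P_w$ inside it. We use \eqref{hidden} with $g_1=f_0$ and $g_2=a\chi$. For small $a>0$, whatever $w$, the density $g$ and all values of $F_\zeta$ with $\zeta$ small belong to $\mathcal D_0$ and are as close to $f_0$ as we wish. The functional $\cL$ is $1$-Lipschitz on $\LL^p$, and
$$\cL(f_0)=a|\xi|_p,\qquad\cL(g)=a|\xi-1|_p.$$
Choose $\delta>0$ with $\cL(g)-\delta>c(\cL(f_0)+2\delta)$. Choose $h_0$, and then $w$, such that $\|K_{h_0}\star g-f_0\|_p\le\delta$. This is possible by continuity of translations in $\LL^p$, as in Step 2 above.

Under $g$ and for fixed $h$, the law of large numbers in $\LL^p$ gives $\E\|\hat f_h-K_h\star g\|_p\to0$. So $L_n(h)$ converges in mean to a limit that is arbitrarily small when $h$ is small. Put
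$$\pi_0=\limsup_n\PP_g\big(\|\hat f_{H_n}-g\|_p>\delta\big).$$

If $\pi_0\ge1/2$, it follows that $g\in U_n$ for infinitely many $n$. Otherwise, for large $n$, with probability larger than $\pi$ under $g$,
\begin{equation}\label{lastineq}
\cL(\hat f_{H_n})\ge\cL(g)-\delta>c\big(\cL(f_0)+2\delta\big)\ge c\,\cL(\hat f_{h_0}),
\end{equation}
and Lemma \ref{homog} gives a value of $F_\zeta$ in $U_n$.

Similarly, if $\pi_0>0$, then $g\in\bar U_n$ for infinitely many $n$. Otherwise \eqref{lastineq} holds with probability tending to $1$. Since $\cL(\hat f_{h_0})$ is bounded, we get $\E_g[\cL(\hat f_{H_n})]>c\,\E_g[\cL(\hat f_{h_0})]$ for large $n$, and Lemma \ref{homog} gives a value of $F_\zeta$ in $\bar U_n$. Both density statements follow. \qed

\subsection{Technical lemmas}\label{technical}
\subsubsection*{A lower bound on the stochastic error}
\begin{lemma}\label{noise}
Under Assumption \ref{laplace}, there is $C_0\ge1$, depending only on $d$, such that $W_N(s)\le C_0(R_N(s)+N^{-1/2})$ for all $f\in\mathcal D$, $N\ge1$ and $s>0$.
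\end{lemma}
\begin{proof}
Let $(X_i')$ be an independent copy of the sample, and put $\Delta_i(x)=K_s(x-X_i)-K_s(x-X_i')$. These variables are independent and symmetric. The triangle inequality and Khintchine's inequality give
$$R_N(s)\ge\frac1{2N}\int\E\Big|\sum_i\Delta_i(x)\Big|dx\ge\frac1{2\sqrt2\,N}\int\E\Big[\Big(\sum_i\Delta_i(x)^2\Big)^{1/2}\Big]dx.$$
For $Q\in\mathcal P_s$, let $Q^+$ be the set of points within distance $2\sqrt d\,s$ of $Q$. The kernel is a strictly decreasing function of $|x|$. So there is $\kappa>0$, depending only on $d$, such that $\Delta_i(x)\ge\kappa s^{-d}$ whenever $x\in Q$, $X_i\in Q$ and $X_i'\notin Q^+$.

If $\int_{Q^+}f\le1/2$, the number of indices with $X_i\in Q$ and $X_i'\notin Q^+$ is binomial with mean at least $Np_Q/2$. By \eqref{sqrt}, the cube $Q$ then contributes at least $\kappa\,\vartheta(Np_Q)/(8N)$ to the lower bound above.

The sets $Q^+$ have bounded overlap. So the number of remaining cubes is bounded in terms of $d$, and each of them contributes at most $N^{-1/2}$ to $W_N(s)$.
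\end{proof}

\subsubsection*{The effect of sample splitting}
\begin{lemma}\label{size}
If $N=n-m\ge1$, then $R_n(h)\le R_N(h)\le\frac{n+m}{n-m}R_n(h)$ for all $h>0$.
\end{lemma}
\begin{proof}
The estimator $\hat f_{n,h}$ is the average of the estimators built on the subsamples of size $N$. This gives the first inequality. Let $\Sigma_j=\sum_{i\le j}(K_h(\cdot-X_i)-f)$ and $b=K_h\star f-f$. Conditioning on the first $N$ observations gives
$$nR_n(h)=\E\|\Sigma_n\|_1\ge\E\|\Sigma_N+mb\|_1\ge NR_N(h)-m\|b\|_1.$$
Since $\|b\|_1\le R_n(h)$, the second inequality follows.
\end{proof}

\subsubsection*{Hidden perturbations}
\begin{lemma}\label{homog}
Let $K\in\LL^1\cap\LL^p$, and fix $n$ and $h>0$. In the setting of \eqref{hidden}, assume that $g$ is a density and that all values of $F_\zeta$ are densities for small dyadic $\zeta$.
\begin{enumerate}
\item[(i)] If $\PP_g(\cL(\hat f_{H_n})>c\,\cL(\hat f_h))>\pi$, then for small dyadic $\zeta$ some value of $F_\zeta$ belongs to $U_n$.
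\item[(ii)] If $\E_g[\cL(\hat f_{H_n})]>c\,\E_g[\cL(\hat f_h)]$, then for small dyadic $\zeta$ some value of $F_\zeta$ belongs to $\bar U_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $F_\zeta$, and then a sample of size $n$ from it. The marginal density of the sample is $\E[\prod_iF_\zeta(x_i)]$. It equals $\prod_ig(x_i)$ when the $x_i$ lie in distinct cubes of $\mathcal P_\zeta$. So its total variation distance to $g^{\otimes n}$ is at most $n^2\|g\|_\infty\zeta^d$, which tends to $0$.

If $v$ is a step function, then $\|v-F_\zeta\|_p=\cL(v)$ for small dyadic $\zeta$ and every value of $F_\zeta$. Both sides are $1$-Lipschitz in $v$, and step functions are dense in $\LL^p$. Hence, for every $v\in\LL^p$, $\|v-F_\zeta\|_p\to\cL(v)$ uniformly over the values of $F_\zeta$. We apply this, for each fixed sample, to $v=\hat f_{H_n}$ and $v=\hat f_h$.

These two facts show that, under the mixture, the pair $(\|\hat f_{H_n}-F_\zeta\|_p,\|\hat f_h-F_\zeta\|_p)$ converges in law to the pair $(\cL(\hat f_{H_n}),\cL(\hat f_h))$ under $g$. The first coordinate is nonnegative and the second is bounded. By the portmanteau theorem, the strict inequality assumed in (i) or (ii) holds for the mixture when $\zeta$ is small. It then holds for at least one of the finitely many values of $F_\zeta$.
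\end{proof}

\end{document}
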